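\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bHbar}{\overline{\mathbf{H}}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
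\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\wake}{\mathsf{wake}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\blame}{\mathsf{blame}}
\newcommand{\mult}{\mathsf{mult}}
\newcommand{\TM}{\mathsf{T}}

\title{Synthesis and uniformization for varieties of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a regular specification, relating input words to output words of the same length, can be met by a function whose output letters are computed from the input by a monoid in a given variety, for instance by first order formulas. The question extends the separation and pointlike problems. When an output letter may depend only on the input read so far, as in Church's problem, we prove undecidability for every proper variety of finite monoids containing the aperiodic ones. In particular, no algorithm decides whether a safety specification is met by a counter-free Mealy machine, and unification with parameters in linear temporal logic is undecidable. When an output letter may depend on the entire input, we prove decidability for the variety of monoids whose subgroups lie in any given decidable variety of groups. This generalizes the decidability theorems of Henckell and of van Gool and Steinberg on pointlike sets.
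\end{abstract}

\maketitle

\section{Introduction}

The theorems of Sch\"utzenberger~\cite{Sch65} and of McNaughton and Papert~\cite{MP71} identify the languages definable in first order logic with those recognized by finite aperiodic monoids. Eilenberg~\cite{Eil76} made this one case of a correspondence between classes of regular languages and varieties of finite monoids. Since then it has been a central task to find out which questions about a variety can be answered by an algorithm. Among the best understood varieties are those determined by groups. For a variety $\bH$ of finite groups, $\bHbar$ consists of the finite monoids whose subgroups lie in $\bH$. The trivial variety gives the variety $\bA$ of aperiodic monoids, and the solvable groups give first order logic with modular quantifiers~\cite{Str94}.

Membership in $\bHbar$ is tested by inspecting subgroups. It is much harder to decide whether two regular languages can be separated by an $\bHbar$-language, a problem which Almeida~\cite{Alm99} showed to be equivalent to computing pointlike pairs. Henckell~\cite{Hen88} computed the aperiodic pointlike sets. His theorem was extended to $\pi$-groups by Henckell, Rhodes and Steinberg~\cite{HRS10}, and was given shorter proofs in~\cite{PZ16,GS19a}. Finally, van Gool and Steinberg~\cite{GS19} proved that $\bHbar$-pointlikes are computable for every decidable $\bH$.

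The proof in~\cite{GS19} constructs a \emph{flow}: a labelling of the states of an automaton with transition monoid in $\bHbar$, subject to a constraint along each edge. Flows with other edge constraints are a main tool in the study of Krohn--Rhodes complexity~\cite{HRS12,MRS25}. One may therefore hope for a general theorem. The \emph{flow problem} for a variety $\V$ asks, given arbitrary edge constraints on a finite set of labels, whether some automaton with transition monoid in $\V$ carries a flow.

The same question arises in logic. A separator gives a one-bit answer about a word. More generally, one can ask for a letter of output at every position, in such a way that input and output together satisfy a given regular specification. The \emph{uniformization problem} for $\V$ asks whether this can be done with each output letter computed from the input by a monoid in $\V$. The \emph{synthesis problem} for $\V$ requires in addition that an output letter not depend on later input letters. For $\V=\bA$, the first problem asks for first order definable Skolem functions. The second is Church's problem~\cite{Chu62} for counter-free Mealy machines.

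When all finite monoids are allowed, synthesis is decidable by the theorem of B\"uchi and Landweber~\cite{BL69}. When the specification is already a function, its first order definability is decidable, even for rational functions~\cite{FGL19}. Salo and T\"orm\"a~\cite{ST15} decide an analogue of uniformization for sliding block codes. To our knowledge, the three problems above were open for every proper variety of the form $\bHbar$, including $\bA$. We settle all three. The first result says that the hoped-for theorem on flows does not exist.

\begin{theoremA}
Let $\V$ be a variety of finite monoids containing $\bA$. The following are equivalent.
\begin{enumerate}
\item $\V$ is the variety of all finite monoids.
\item The synthesis problem for $\V$ is decidable.
\item The flow problem for $\V$ is decidable.
\end{enumerate}
\end{theoremA}

The undecidability holds for specifications that merely forbid finitely many factors, and that are promised to be met by some finite Mealy machine. Undecidable definability questions about regular languages are rare; see the discussion in~\cite{Boj17}, which gives one for trees. The one here concerns star-free languages of finite words.

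The second result says that the pointlike theorem does extend once the output may look ahead.

\begin{theoremB}
Let $\bH$ be a variety of finite groups. The following are equivalent.
\begin{enumerate}
\item $\bH$ has decidable membership.
\item The uniformization problem for $\bHbar$ is decidable.
\end{enumerate}
\end{theoremB}

In both theorems an output letter is defined from the input alone. One obtains different problems by asking that the graph of the function be a definable language~\cite{LMS19}, or by letting a strategy consult its earlier outputs~\cite{RT07}, because the output can then serve as memory. We do not treat those variants. Nor does Theorem~A apply to the particular flows that arise in Krohn--Rhodes theory.

Theorem~A is proved by recursive compression. We reduce flow problems of exponential size to flow problems of polynomial size, and apply the reduction to itself. This scheme comes from the fixed-point tilings of Durand, Romashchenko and Shen~\cite{DRS12} and from the proof of $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY}; see Marks~\cite{Mar23} for an abstract account. The new ingredient is the reduction. Different states of one automaton are made to check different constraints, and they must all agree on one solution, since otherwise a forbidden monoid divides the transition monoid. The idea of running many automata inside one, so that a common word creates a cycle, is due to Cho and Huynh~\cite{CH91}. The way we isolate states that behave alike is reminiscent of population control~\cite{BDGGG}.

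For Theorem~B we replace the subsets used for pointlikes by families of subsets, which record what a labelling can guarantee. The use of $\bH$-kernels is taken from~\cite{GS19}, and the induction follows the scheme of Wilke~\cite{Wil99} and Place and Zeitoun~\cite{PZ16}, in the algebraic form of~\cite{GS19a}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:main} gives precise forms of the two theorems, and their applications. The two halves of the compression are constructed in Sections~\ref{sec:monitors} and~\ref{sec:arena}, and Section~\ref{sec:proofA} deduces Theorem~A. The remaining three sections, which can be read independently of these, prove Theorem~B.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basics}
A monoid \emph{divides} another if it is a quotient of a submonoid of it. A \emph{variety} is a class of finite monoids closed under division and finite direct products; varieties of finite groups are defined in the same way. We write $N^I$ for $N$ with a new identity adjoined, and $s^\omega$ for the idempotent power of an element $s$ of a finite semigroup. If $N\in\bHbar$, then $N^I\in\bHbar$. For background see~\cite{RS09}.

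\subsection*{$\bH$-kernels}
The \emph{$\bH$-kernel} $K_\bH(G)$ of a finite group $G$ is its least normal subgroup with quotient in $\bH$. It is computable if $\bH$ has decidable membership. The next lemma is implicit in~\cite[Sec.~2]{GS19}.

\begin{lemma}\label{lem:kernel}
Let $N\in\bHbar$, let $T$ be a finite semigroup and let $\rho$ be a subsemigroup of $N\times T$. If a subgroup $G$ of $T$ is contained in the projection of $\rho$, then there is an idempotent $e\in N$ with $(e,k)\in\rho$ for all $k\in K_\bH(G)$.
\end{lemma}
\begin{proof}
Some subgroup $\widetilde G$ of $\rho$ projects onto $G$ \cite[Prop.~4.1.44]{RS09}. Its image in $N$ is a group in $\bH$, so $K_\bH(\widetilde G)$ maps to the identity $e$ of that group. The image of $K_\bH(\widetilde G)$ in $G$ is a normal subgroup with quotient in $\bH$, and hence contains $K_\bH(G)$.
\end{proof}

\subsection*{Automata and flows}
An \emph{automaton} $\A=(P,A)$ is a non-empty finite set $P$ with a right action of $A^*$, where $A$ is a finite alphabet. Its transition monoid is denoted by $\T_\A$. We call $\A$ \emph{aperiodic} (or \emph{counter-free}) if $\T_\A\in\bA$. Equivalently, $pw^k=p$ with $k\geq1$ implies $pw=p$.

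An automaton $\B$ is \emph{derived} from $\A$ if its states form a subset of $P$ and each of its letters acts as the restriction of some word of $A^*$. This relation is transitive, and it implies that $\T_\B$ divides $\T_\A$. Given automata $(P,A)$ and $(P',A')$ and a map $\eta\colon P\times A\to A'$, their \emph{cascade} is the automaton on $P\times P'$ with $(p,p')a=(pa,\,p'\eta(p,a))$.

\begin{lemma}\label{lem:aperiodic}\leavevmode
\begin{enumerate}
\item A cascade of aperiodic automata is aperiodic.
\item Adding letters that act as the identity, or as constant maps, preserves aperiodicity.
\item Let $P=J\cup\{\bot\}$ with $J$ linearly ordered. If every letter fixes $\bot$ and is order-preserving on the elements of $J$ that it does not send to $\bot$, then the automaton is aperiodic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $(p,p')w^k=(p,p')$, then $pw=p$. So all $k$ copies of $w$ act on the second coordinate by the same word, which must fix $p'$. (2) A word containing a constant letter acts as a constant. (3) If $p\in J$ and $pw^k=p$, then $p,pw,pw^2,\dots$ is a monotone periodic sequence in $J$.
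\end{proof}

An \emph{arena} is a triple $\N=(Q,A,\Delta)$, where $Q$ and $A$ are non-empty finite sets and $\Delta\subseteq Q\times A\times Q$ is the set of \emph{transitions}. It is \emph{complete} if every pair $(q,a)$ begins a transition. A \emph{flow} from an automaton $\A=(P,A)$ to $\N$ is a map $\lambda\colon P\to Q$ such that
\[(\lambda(p),a,\lambda(pa))\in\Delta\qquad\text{for all }p\in P,\ a\in A.\]
If a flow exists, we say that $\A$ \emph{realizes} $\N$. The \emph{flow problem} for $\V$ asks whether a given arena is realized by an automaton with transition monoid in $\V$. Every complete arena is realized by some automaton: choose one transition for each pair $(q,a)$.

\subsection*{Labellings}
A length-preserving function $f\colon A^+\to B^+$ is a \emph{labelling over} a finite monoid $N$ if there are a homomorphism $\alpha\colon A^*\to N$ and a map $o\colon N\times A\times N\to B$ such that the $i$-th letter of $f(a_1\cdots a_n)$ is
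\[o\big(\alpha(a_1\cdots a_{i-1}),\,a_i,\,\alpha(a_{i+1}\cdots a_n)\big).\]
It is a \emph{$\V$-labelling} if $N\in\V$, and it is \emph{causal} if $o$ ignores its last argument. By the standard translations~\cite{Str94}, $f$ is an $\bA$-labelling if and only if, for each $b\in B$, a first order formula about the input defines the positions with output $b$. The causal ones are those defined by formulas that look only to the left.

A \emph{specification} is a regular language $R\subseteq(A\times B)^+$. We say that $f$ \emph{satisfies} $R$ if $(w,f(w))\in R$ for all $w\in A^+$, where a pair of words of equal length is read as a word over $A\times B$. The \emph{uniformization problem} for $\V$ asks whether a given specification is satisfied by a $\V$-labelling. The \emph{synthesis problem} asks for a causal $\V$-labelling. To impose the requirement only for $w$ in a regular set, add to $R$ all pairs whose input lies outside that set.

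For $\V=\bHbar$, both problems contain separation. Given disjoint regular languages $L_0$ and $L_1$, specify that the last output letter be $i$ whenever the input is in $L_i$. Since $\bHbar$-languages are closed under concatenation, a labelling exists exactly when a separator does.

\begin{example}\label{exa:colour}
Let $|A|=1$ and $|B|=3$, and let $R$ require adjacent output letters to differ. This language is star-free and every input has an admissible output. Nevertheless no $\bA$-labelling satisfies $R$, because such a labelling is constant in the middle of a long word. Counting positions modulo any $d\geq2$ gives a labelling that does.
\end{example}

\section{Synthesis and uniformization}\label{sec:main}

\subsection*{Statement of the main results}
Put $C=\{0,1,\#\}$. Theorem~A follows from the next result, which is proved in Section~\ref{sec:proofA}.

\begin{theorem}\label{thm:undec}
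Let $\Gamma$ be a finite monoid. From a Turing machine $\TM$ one can compute a complete arena $\N$, and a specification $R\subseteq(C\times\{0,1\})^+$ defined by finitely many forbidden factors and satisfied by some causal labelling, with the following properties.
\begin{enumerate}
\item If $\TM$ halts on the empty input, then an aperiodic automaton realizes $\N$, and a causal $\bA$-labelling satisfies $R$.
\item Otherwise, $\Gamma$ divides $\T_\A$ whenever $\A$ realizes $\N$, and $\Gamma$ divides $N$ whenever a causal labelling over $N$ satisfies $R$.
\end{enumerate}
\end{theorem}

To state the precise form of Theorem~B, fix a variety of finite groups $\bH$, and let $\Pi$ be the set of orders of cyclic groups in $\bH$. This set is closed under divisors and least common multiples.

Let $S$ be a finite semigroup. A \emph{family} is a non-empty collection of subsets of $S$ that is closed under taking supersets. The families form a finite semigroup $\sU(S)$ under
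\[\X\Y=\{Z\subseteq S\mid XY\subseteq Z\text{ for some }X\in\X,\ Y\in\Y\}.\]
One should think of a family as listing the sets into which a labelling can force the value of a word.

\begin{definition}\label{def:sat}
For a family $\X$, let $\X^\circ$ consist of the sets $Y\subseteq S$ for which there are $k,k'\geq1$, $U\in\X^k$, $X\in\X$ and $U'\in\X^{k'}$ such that $UX^nU'\subseteq Y$ for all $n\geq0$. Put
\[\X^\bullet=\bigcup_{d\in\Pi}(\X^d)^\circ.\]
For a subgroup $G$ of $\sU(S)$ with identity $\E$, let $G^\natural$ consist of the sets that contain a product $EZE'$, where $E,E'\in\E$, $ZZ\subseteq Z$, and $Z$ belongs to every family in $K_\bH(G)$.

A subsemigroup $\sS$ of $\sU(S)$ is \emph{saturated} if it contains $\X^\bullet$ for every $\X\in\sS$, and $G^\natural$ for every subgroup $G$ of $\sS$.
\end{definition}

If each family in $G$ has a least member, then $G^\natural$ is generated by the union of the $\bH$-kernel of the group of these members. This is the operation used in~\cite{GS19}. The operation $\X^\bullet$ accounts for obstructions such as Example~\ref{exa:colour}.

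\begin{theorem}\label{thm:unif}
Let $\varphi\colon(A\times B)^+\to S$ be a homomorphism to a finite semigroup, and let $R=\varphi^{-1}(F)$ with $F\subseteq S$. For $a\in A$ put
\[\X_a=\{X\subseteq S\mid\varphi(a,b)\in X\text{ for some }b\in B\},\]
and let $\Sat_\bH(\varphi)$ be the least saturated subsemigroup containing all $\X_a$. Then some $\bHbar$-labelling satisfies $R$ if and only if $F$ belongs to every family in $\Sat_\bH(\varphi)$.
\end{theorem}

\subsection*{Applications}
Specializing Theorems~A and~B to the trivial and the solvable groups gives the following.

\begin{corollary}
For first order logic, with or without modular quantifiers, the uniformization problem is decidable and the synthesis problem is undecidable. There is no computable bound, in terms of the specification, on the quantifier depth needed by a causal first order labelling when one exists.
\end{corollary}

For the last statement, note that a bound would leave finitely many labellings to test. The forbidden factors in Theorem~\ref{thm:undec} can equally be read as a safety condition on infinite words, expressible in linear temporal logic (LTL). So it is undecidable whether an LTL safety specification is implemented by a counter-free Mealy machine.

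\begin{corollary}\label{cor:eq}
It is undecidable, given an arena $(Q,A,\Delta)$, whether $A^*$ has a partition into (possibly empty) star-free languages $K_q$, $q\in Q$, such that
\begin{equation}\label{eq:system}
K_qa\subseteq\bigcup_{(q,a,q')\in\Delta}K_{q'}\qquad(q\in Q,\ a\in A).
\end{equation}
\end{corollary}
\begin{proof}
A flow $\lambda$ on an aperiodic automaton and a state $p_0$ give the solution $K_q=\{w\mid\lambda(p_0w)=q\}$. Conversely, an aperiodic automaton recognizing all the $K_q$, with every state reachable from the initial one, carries a flow.
\end{proof}

The \emph{unification problem with parameters} for LTL asks, given a formula $\theta(\bar p,\bar x)$, whether there are formulas $\bar\psi(\bar p)$ such that $\theta(\bar p,\bar\psi)$ holds in all infinite words.

\begin{corollary}
Unification with parameters is undecidable for LTL.
\end{corollary}
\begin{proof}
Given an arena, take enough parameters that their valuations map onto $A\cup\{\$\}$, and write $a$ and $\$$ also for the corresponding propositional formulas. With one variable $x_q$ for each $q\in Q$, let $\theta$ be
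\[\mathsf F\$\ \to\ \Big(\text{exactly one $x_q$ holds}\ \wedge\ \bigwedge_{a\in A}\Big(a\to\bigvee_{(q,a,q')\in\Delta}(x_{q'}\wedge\mathsf Xx_q)\Big)\Big).\]
LTL and first order logic define the same languages of infinite words~\cite{DG08}. Write $\tilde w$ for the reversal of $w$. If $(K_q)$ is a star-free solution of~\eqref{eq:system}, then formulas $\psi_q$ defining the words with a prefix $\tilde w\$$, $w\in K_q$, form a unifier. Conversely, given a unifier, fix one valuation for each letter. The languages $K_q=\{w\in A^*\mid\tilde w\$^\omega\models\psi_q\}$ are star-free, partition $A^*$ and satisfy~\eqref{eq:system}.
\end{proof}

\section{Construction of the monitors}\label{sec:monitors}

In this section we replace an arena of exponential size by polynomially many small automata that watch the same play.

\begin{definition}
A \emph{monitor} is an aperiodic automaton over $C\times\{0,1\}$ with an initial state and a set of \emph{error} states. A \emph{controller} is an automaton $(P,C)$ with an initial state $p_0$ and an output map $o\colon P\times C\to\{0,1\}$. Its \emph{play} on $c_1\cdots c_k\in C^*$ is the word whose $i$-th letter is $(c_i,\,o(p_0c_1\cdots c_{i-1},c_i))$. A controller \emph{satisfies} a list of monitors if none of its plays takes a monitor from its initial state to an error state.
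\end{definition}

We fix a coding of deterministic Turing machines, and a coding of arenas that lists states, letters and transitions explicitly. A triple $(e,w,n)$ with $n\geq1$ \emph{presents} an arena $\N$ if the machine with code $e$, on input $w$, halts within $2^n$ steps and outputs $\N$. Here and below, ``polynomial'' means polynomial in $|e|+|w|+n$.

\begin{proposition}\label{prop:monitors}
From any triple $(e,w,n)$ one can compute in polynomial time a non-empty list of monitors $\D(e,w,n)$, each of which is in an error state exactly after the words ending in one of finitely many non-empty factors. If the triple presents $\N$, then the following hold.
\begin{enumerate}
\item If an automaton realizes $\N$, then some controller satisfies $\D(e,w,n)$. The controller can be taken aperiodic if the automaton is.
\item If a controller satisfies $\D(e,w,n)$, then an automaton derived from it realizes $\N$.
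\end{enumerate}
\end{proposition}

\subsection*{Arenas defined by clauses}
Say that an arena $\N'$ \emph{simulates} $\N$ if the following two conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item If an automaton realizes $\N$, then some automaton realizes $\N'$, and it can be taken aperiodic if the first one is.
\item From each automaton realizing $\N'$ one can derive an automaton realizing $\N$.
\end{enumerate}
Simulation is transitive.

\begin{lemma}\label{lem:clauses}
From $(e,w,n)$ one can compute in polynomial time numbers $\ell,m$ in unary, and a non-empty list of clauses with at most three literals each, in the bits of $y,y'\in\{0,1\}^\ell$ and $x\in\{0,1\}^m$. If $(e,w,n)$ presents $\N$, then the arena whose transitions are the triples $(y,x,y')$ satisfying all the clauses simulates $\N$.
\end{lemma}
\begin{proof}
\emph{Padding.} A presented arena $\N$ has at most $2^n$ states and at most $2^n$ letters. Number both by strings in $\{0,1\}^n$. Let the unused letters have the same transitions as the first letter, and let the unused states occur in no transition. The resulting arena $\N_1$ simulates $\N$.

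\emph{Verifying transitions.} Let $U$ be the set of tuples $(e,w,1^n,q,a,q')$ such that $(e,w,n)$ presents an arena and $(q,a,q')$ is a transition of its padded version. Then $U$ is decidable in exponential time. By the theorem of Chandra, Kozen and Stockmeyer~\cite{CKS81}, $U$ is decided by a fixed alternating machine working in polynomial space. We may assume that all its computations terminate, and that each non-final configuration $z$ has two successors $z_0$ and $z_1$. For given $(e,w,n)$, code the configurations as bit strings of a polynomial length, and let $\iota(q,a,q')$ be the initial configuration for $(e,w,1^n,q,a,q')$.

Let $\N_2$ have as states the pairs $(q,z)$, where $q\in\{0,1\}^n$ and $z$ is a string of that length. Its alphabet is $\{0,1\}^{n+1}$. A letter $0a$ is \emph{ordinary}, and it takes $(q,z)$ to any state of the form $(q',\iota(q,a,q'))$. A letter that begins with $1$ and ends with the bit $i$ is a \emph{query}. It takes $(q,z)$ to $(q,z')$, where
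\begin{itemize}
\item $z'=z_i$ if $z$ is universal;
\item $z'$ is either of $z_0,z_1$ if $z$ is existential;
\item $z'=z$ if $z$ is final and accepting.
\end{itemize}
In all other cases a query has no transition. A Boolean circuit for the transition relation of $\N_2$ can be constructed in polynomial time.

We check that $\N_2$ simulates $\N_1$. Let $\lambda$ be a flow from an automaton with state set $P$ to $\N_1$. Let $Z$ be the set of configurations that are reachable from some $\iota(q,a,q')$ and from which the machine accepts. Make the queries act on $Z$ as above, using a fixed successor in $Z$ at each existential configuration. This automaton is aperiodic because computations terminate. Now act on $P\times Z$ as follows. A query fixes $p$ and acts on $z$. An ordinary letter $0a$ sends $(p,z)$ to $(pa,\iota(\lambda(p),a,\lambda(pa)))$. Then $(p,z)\mapsto(\lambda(p),z)$ is a flow to $\N_2$, and (S1) follows from Lemma~\ref{lem:aperiodic}.

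Conversely, let $p\mapsto(q(p),z(p))$ be a flow to $\N_2$. Suppose that $z(p)$ is reachable from an initial configuration and that the machine rejects from it. If $z(p)$ is not final, then for a suitable query $x$ the machine also rejects from the successor $z(px)$. Repeating this, we reach a state whose configuration is final and rejecting. No query has a transition there, which is impossible for a flow. Hence the machine accepts from $z(p\cdot0a)=\iota(q(p),a,q(p\cdot0a))$ for all $p$ and $a$. This says that $q$ is a flow to $\N_1$ on the automaton restricted to ordinary letters, which gives (S2).

\emph{Gates.} Take a circuit of fan-in two for $\N_2$. Let $\N_3$ have states $(v,h)$, where $v$ is a state of $\N_2$ and $h$ assigns a bit to each gate. Let $((v,h),x,(v',h'))$ be a transition if $h'$ lists the values of the gates on input $(v,x,v')$ and the output gate has value $1$. This is a conjunction of clauses with at most three literals. Forgetting $h$ turns a flow to $\N_3$ into a flow to $\N_2$. In the other direction, add a component holding $h$, which is overwritten at each step. This is a cascade with an automaton whose letters are constant. Thus $\N_3$ simulates $\N_2$.
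\end{proof}

\subsection*{Definition of the monitors}
Take the clauses of Lemma~\ref{lem:clauses}, and let $\N_3$ be the arena that they define. A \emph{window} is a word over $C\times\{0,1\}$ whose input component has the form
\[\#\,0^\ell\,x\,\#\,0^\ell,\qquad x\in\{0,1\}^m.\]
It \emph{encodes} the triple $(y,x,y')$, where $y$ and $y'$ are the outputs on the two displayed factors $0^\ell$. For each clause, consider the language of words that end in a window whose triple falsifies the clause. It is recognized by a deterministic automaton with $O(\ell+m)$ states. Indeed, at most two windows are in progress at any time. It suffices to store the distance to the last $\#$ (up to $\ell+m+1$) and, for each of these windows, whether it is well formed so far and the values seen of the three variables. The language is star-free, so its minimal automaton is a monitor, with the accepting states as error states. Let $\D(e,w,n)$ be the list of these monitors.

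\begin{proof}[Proof of Proposition~\ref{prop:monitors}]
By Lemma~\ref{lem:clauses}, it is enough to prove (1) and (2) with $\N_3$ in place of $\N$.

(1) Let $\lambda$ be a flow from an automaton with state set $P$ to $\N_3$. The controller stores the last $\ell+m+1$ input letters (fewer at the start) and a state $p\in P$. When it reads $\#$ and the stored letters are $\#0^\ell x$, it replaces $p$ by $px$. At all other times $p$ is unchanged. On the $i$-th letter after the most recent $\#$, for $1\leq i\leq\ell$, it outputs the $i$-th bit of $\lambda(p)$; elsewhere it outputs $0$. Every window in a play then encodes a triple $(\lambda(p),x,\lambda(px))$, so no monitor signals an error. The automaton that stores the last letters is aperiodic, and the controller is a cascade of it with $P$. So Lemma~\ref{lem:aperiodic} gives the last assertion.

(2) Given a controller satisfying the monitors, let $x\in\{0,1\}^m$ act as the word $\#0^\ell x$, on the states reachable from $p_0$ by such words. Let $\lambda(p)$ be the last $\ell$ bits output on reading $\#0^\ell$ from $p$. For each of these states $p$ and each $x$, some play ends in a window that encodes $(\lambda(p),x,\lambda(p\#0^\ell x))$. This triple satisfies all the clauses, so $\lambda$ is a flow to $\N_3$.
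\end{proof}

\section{Construction of the arena}\label{sec:arena}

Fix a finite monoid $\Gamma$. The product of a list of monitors has exponential size. We show that an arena of polynomial size can nevertheless enforce all of them.

\begin{proposition}\label{prop:arena}
From a non-empty list of monitors $\D$ one can compute, in time polynomial in its size, a complete arena $\N(\D)$ with the following properties.
\begin{enumerate}
\item If an aperiodic controller satisfies $\D$, then an aperiodic automaton realizes $\N(\D)$.
\item If $\A$ realizes $\N(\D)$ and $\Gamma$ does not divide $\T_\A$, then $\D$ is satisfied by a controller that is derived from $\A$ and has fewer states than $\A$.
\end{enumerate}
\end{proposition}

\subsection*{Definition of the arena}
Let $\D=(\D_1,\dots,\D_r)$ and $L=r|\Gamma|$. For $r<x\leq L$, let $\D_x$ be the one-state monitor with no error state. Fix a bijection $\rk\colon\Gamma\to\{1,\dots,|\Gamma|\}$.

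The arena has a state $\bot$ and the \emph{live} states $(x,\gamma,\sigma,b,d)$, where
\[1\leq x\leq L,\qquad\gamma\in\Gamma,\qquad\sigma\in\{\on,\off\},\qquad b\in\{0,1\},\]
and $d$ is a state of $\D_x$. Thus a live state runs just one monitor, the one named by its \emph{position} $x$. The bit $b$ is the most recent output.

The letters are those of $C$, together with the \emph{commands} $\init$, $\wake$, $\keep_\beta$ ($\beta=0,1$), $\blame_j$ ($1\leq j\leq r$) and $\mult_g$ ($g\in\Gamma$). Every letter except $\init$ fixes $\bot$. The other transitions are as follows; components that are not mentioned are unchanged.
\begin{itemize}
\item A letter $c\in C$ has two transitions, one for each $b'\in\{0,1\}$. It sets $b:=b'$ and $d:=d\cdot(c,b')$.
\item $\init$ takes every state, including $\bot$, to a live state with $x=1$, $\gamma=1$ and $\sigma=\on$.
\item $\wake$ sets $\sigma:=\on$.
\item $\keep_\beta$ sets $\sigma:=\off$ if $b\neq\beta$.
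\item $\blame_j$ leads to $\bot$ if $\sigma=\on$, $x=j$ and $d$ is \emph{not} an error state. It sets $x:=x-1$ if $\sigma=\on$ and $x>j$.
\item $\mult_g$ leads to $\bot$ if $x>r$. Otherwise it replaces $(x,\gamma)$ by
\[\big((x-1)|\Gamma|+\rk(\gamma),\ \gamma g\big).\]
\end{itemize}
In addition, each command that results in a live state finishes by setting $b$ to $0$ and $d$ to the initial state of $\D_x$, for the new value of $x$. This defines a complete arena $\N(\D)$, computable in polynomial time.

Here is the idea. The commands $\mult_g$ threaten to build a copy of $\Gamma$, but they spread the positions out, and they can be repeated only after $\blame$ commands have pushed the positions together again. If no monitor is ever in error, each effective $\blame$ destroys a position and all the maps involved preserve an order. If errors can be provoked, the positions can be pushed together without loss.

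\subsection*{From controllers to flows}
\begin{proof}[Proof of Proposition~\ref{prop:arena}(1)]
Let $(P,p_0,o)$ be an aperiodic controller satisfying $\D$. We build an automaton with the following components. Each is driven by the current letter and by the values, before that letter, of the earlier components.
\begin{enumerate}[label=(\alph*)]
\item A state $p\in P$. Letters of $C$ act as in the controller, and commands reset $p$ to $p_0$.
\item A bit $b$. A letter $c\in C$ sets it to $o(p,c)$, and commands set it to $0$.
\item States $d_1,\dots,d_L$ of all the monitors. A letter $c\in C$ acts on each as $(c,o(p,c))$, and commands reset them to their initial states.
\item A value $\sigma$, updated by $\init$, $\wake$ and $\keep_\beta$ as in a live state of the arena.
\item An element $\xi$ of $(\{1,\dots,L\}\times\Gamma)\cup\{\bot\}$. The command $\init$ sets it to $(1,1)$, and all other letters fix $\bot$. The command $\mult_g$ acts as in the arena. When $\sigma=\on$, the command $\blame_j$ acts by
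\[(x,\gamma)\mapsto\begin{cases}(x,\gamma)&\text{if }x<j,\\ \bot&\text{if }x=j,\\ (x-1,\gamma)&\text{if }x>j.\end{cases}\]
In all other cases $\xi$ is unchanged.
\end{enumerate}
Components (a)--(d) are aperiodic automata by Lemma~\ref{lem:aperiodic}(2). For (e), order the pairs $(x,\gamma)$ lexicographically by $(x,\rk(\gamma))$. The displayed map is order-preserving on the pairs that it does not send to $\bot$. So is $\mult_g$, because the new position is the rank of $(x,\gamma)$ in this order. Hence (e) is aperiodic by Lemma~\ref{lem:aperiodic}(2) and (3), and the whole cascade is aperiodic.

The command $\init$ acts on the cascade as a constant. Restrict to the states reachable from its value. In each of them, $d_1,\dots,d_L$ are the states of the monitors after a play of the controller, so none is an error state. Label a state by $\bot$ if $\xi=\bot$, and by $(x,\gamma,\sigma,b,d_x)$ if $\xi=(x,\gamma)$. Comparing (a)--(e) with the transitions of $\N(\D)$ shows that this is a flow. The absence of error states is used for $\blame_j$.
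\end{proof}

\subsection*{From flows to controllers}
Let $\lambda$ be a flow from an automaton $\A$ to $\N(\D)$. If $\lambda(p)$ is live, write $x(p)$, $\gamma(p)$, $\sigma(p)$, $b(p)$, $d(p)$ for its components. Call $p$ \emph{fresh} if $\lambda(p)$ is live, $b(p)=0$, and $d(p)$ is the initial state of $\D_{x(p)}$. Let $P_0$ be the set of fresh states. It contains the image of $\init$.

Each $p\in P_0$ defines a controller $\C_p$, with state set $pC^*$, initial state $p$ and output map $(p',c)\mapsto b(p'c)$. For $w\in C^*$, the component $d(pw)$ is the state of $\D_{x(p)}$ after the play of $\C_p$ on $w$.

Call a word $u$ \emph{safe} if, for all $p\in P_0$,
\[pu\in P_0,\qquad\gamma(pu)=\gamma(p),\qquad x(pu)\leq x(p).\]
Products of safe words are safe. The word $\wake$ and the words $w\,\keep_\beta$ with $w\in C^*$ are safe, and they do not change positions.

\begin{lemma}\label{lem:push}
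Suppose that none of the controllers $\C_p$ satisfies $\D$. If $p\in P_0$ and $x(p)>r$, then there is a safe word $u$ with $x(pu)<x(p)$.
\end{lemma}
\begin{proof}
Consider the safe words $v$ with $\sigma(pv)=\on$ and $x(pv)=x(p)$; one such word is $\wake$. Choose one for which the set
\[P_v=\{p'\in P_0\mid\sigma(p'v)=\on\}\]
is as small as possible. For every $p'\in P_v$, the controllers $\C_{p'v}$ and $\C_{pv}$ have the same plays. Otherwise $b(p'vw)\neq b(pvw)$ for some $w\in C^+$. With $\beta=b(pvw)$, the word $vw\,\keep_\beta$ would then keep $p$ on, switch $p'$ off and switch nothing on, contrary to the choice of $v$.

By hypothesis, there are $w\in C^*$ and $j\leq r$ such that the play of $\C_{pv}$ on $w$ takes $\D_j$ to an error state. Put $u=vw\,\blame_j$. If $p'\in P_0$ is such that $\sigma(p'vw)=\on$ and $x(p'vw)=j$, then $p'\in P_v$, and so $d(p'vw)$ is that same error state. Hence $\blame_j$ takes no state of $P_0vw$ to a state labelled $\bot$, and $u$ is safe. Finally, $\sigma(pvw)=\on$ and $x(pvw)=x(p)>j$, so $x(pu)=x(p)-1$.
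\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arena}(2)]
Each $\C_p$ is derived from $\A$. It has fewer states than $\A$, because $\sigma$ is constant on $pC^*$, whereas the words $\init$ and $\init\,\keep_1$ lead to states with different values of $\sigma$. It therefore suffices to assume that no $\C_p$ satisfies $\D$, and to show that $\Gamma$ divides $\T_\A$.

Choose a safe word $z$ minimizing $\sum_{p\in P_0}x(pz)$. By Lemma~\ref{lem:push}, $x(pz)\leq r$ for all $p\in P_0$. Consequently the word $u_g=z\,\mult_g$ maps $P_0$ into itself, and
\[\gamma(pu_g)=\gamma(p)\,g\qquad(p\in P_0,\ g\in\Gamma).\]
Let $p_1$ be in the image of $\init$, so that $\gamma(p_1)=1$. Then $t\mapsto\gamma(p_1t)$ is a homomorphism onto $\Gamma$ from the submonoid of $\T_\A$ generated by the actions of the $u_g$.
\end{proof}

\section{Proof of the undecidability theorem}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
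Let $\mathsf G$ be the following machine. On input $(e,\TM,1^n)$, it simulates $\TM$ on the empty input for $n$ steps. If $\TM$ halts, then $\mathsf G$ outputs the arena with one state, one letter and one transition. Otherwise it outputs
\[\N\big(\D(e,\,(e,\TM,1^{n+1}),\,n)\big).\]
Note that $\mathsf G$ never runs the machine coded by $e$. By Propositions~\ref{prop:monitors} and~\ref{prop:arena}, $\mathsf G$ runs in time $\pi(|e|+|\TM|+n)$ for a fixed polynomial $\pi$, and its output is always a complete arena.

Now let $e$ be the code of $\mathsf G$ itself. Given $\TM$, compute $n_0\geq1$ such that $\pi(|e|+|\TM|+n+1)\leq2^n$ for all $n\geq n_0$. Let $\N_n$ be the output of $\mathsf G$ on $(e,\TM,1^n)$, and put $\D^{(n)}=\D(e,(e,\TM,1^{n+1}),n)$. For $n\geq n_0$, the triple defining $\D^{(n)}$ presents $\N_{n+1}$. Moreover, $\N_n=\N(\D^{(n)})$ unless $\TM$ halts within $n$ steps.

Suppose that $\TM$ halts. Then $\N_n$ is realized by a one-state automaton for all large $n$. By Propositions~\ref{prop:monitors}(1) and~\ref{prop:arena}(1) and downward induction, $\N_n$ is realized by an aperiodic automaton for every $n\geq n_0$.

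Suppose that $\TM$ does not halt, and that for some $n\geq n_0$ the arena $\N_n$ is realized by an automaton $\A$ such that $\Gamma$ does not divide $\T_\A$. By Propositions~\ref{prop:arena}(2) and~\ref{prop:monitors}(2), $\N_{n+1}$ is realized by an automaton $\B$ that is derived from $\A$ and has fewer states. Since $\T_\B$ divides $\T_\A$, the monoid $\Gamma$ does not divide $\T_\B$ either. Repeating the argument gives an infinite decreasing sequence of positive integers. So no such $\A$ exists.

Take $\N=\N_{n_0}$. Let $R$ be the set of non-empty words that contain none of the finitely many factors detected by the monitors $\D^{(n_0)}$. A controller satisfying $\D^{(n_0)}$ defines a causal labelling over its transition monoid that satisfies $R$. Conversely, a causal labelling over $N$ that satisfies $R$ defines a controller satisfying $\D^{(n_0)}$, whose states are the elements of $\alpha(C^*)$ and whose transition monoid is $\alpha(C^*)\leq N$. The assertions about $R$ now follow from Proposition~\ref{prop:monitors} and what we have proved about the complete arena $\N_{n_0+1}$.
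\end{proof}

\begin{proof}[Proof of Theorem~A]
If $\V$ contains $\bA$ and omits a finite monoid $\Gamma$, then Theorem~\ref{thm:undec} reduces the halting problem to both the flow problem and the synthesis problem for $\V$. If $\V$ contains all finite monoids, then both problems ask for the winner of a finite safety game, played on the arena or on a deterministic automaton for the specification. This is decidable.
\end{proof}

\begin{remark}
Causality is essential in Lemma~\ref{lem:push}: the outputs along $w$ are fixed before the command $\blame_j$ is seen. The rest of the paper shows that nothing similar is possible for labellings that can look ahead.
\end{remark}

\section{Obstructions to uniformization}\label{sec:obstructions}

We use the notation of Definition~\ref{def:sat} and Theorem~\ref{thm:unif}.

\begin{lemma}\label{lem:ops}
Let $\X$ be a family.
\begin{enumerate}
\item $\X^\circ=\X\X^\circ=\X^\circ\X$.
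\item $\X^\circ\subseteq(\X^m)^\circ$ for all $m\geq1$. Hence $\X^\bullet=(\X^d)^\circ$ for some $d\in\Pi$.
\item Every left or right ideal of a saturated semigroup is saturated.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inclusion $\X\X^\circ\subseteq\X^\circ$ holds because an extra factor can be absorbed into $U$. Conversely, let $Y$ contain $UX^nU'$ for all $n$, with $U\in\X^k$. Since $UX\in\X^{k+1}$, it contains a product $X_1U_1$ with $X_1\in\X$ and $U_1\in\X^k$. Then $Y$ contains $X_1\bigcup_nU_1X^nU'$, so $Y\in\X\X^\circ$. The other equality is dual.

(2) Extend $U$ on the right and $U'$ on the left by copies of $X$ until $k$ and $k'$ are multiples of $m$, and replace $X$ by $X^m$. The second statement follows because $\Pi$ is closed under least common multiples and there are finitely many families.

(3) By (1) and (2), $\X^\bullet=\X^d\X^\bullet=\X^\bullet\X^d$ for some $d$. If $G$ has identity $\E$, then $G^\natural=\E G^\natural=G^\natural\E$ because $\E$ is idempotent.
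\end{proof}

\begin{proposition}\label{prop:necessary}
If some $\bHbar$-labelling satisfies $R$, then $F$ belongs to every family in $\Sat_\bH(\varphi)$.
\end{proposition}
\begin{proof}
Let the labelling be given by $\alpha\colon A^*\to N$ and $o$, with $N\in\bHbar$. For $l,r\in N$, let $f_{l,r}(a_1\cdots a_n)$ be the word whose $i$-th letter is
\[o\big(l\alpha(a_1\cdots a_{i-1}),\,a_i,\,\alpha(a_{i+1}\cdots a_n)r\big),\]
and for $s\in N$ put
\[V(l,s,r)=\{\varphi(w,f_{l,r}(w))\mid w\in A^+,\ \alpha(w)=s\}.\]
Concatenating words gives
\begin{equation}\label{eq:V}
V(l,s,s'r)\,V(ls,s',r)\subseteq V(l,ss',r).
\end{equation}
Say that $s$ \emph{obeys} a family $\X$ if $V(l,s,r)\in\X$ for all $l,r\in N$. Clearly $\alpha(a)$ obeys $\X_a$. By~\eqref{eq:V}, the pairs $(s,\X)$ such that $s$ obeys $\X$ form a subsemigroup of $N\times\sU(S)$. We show that its projection $\sS$ to $\sU(S)$ is saturated.

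Let $s$ obey $\X$, and let $d$ be the period of $s$. Then $d\in\Pi$, the element $t=s^d$ obeys $\X^d$, and $t^k=t^{k+1}$ for some $k\geq1$. By~\eqref{eq:V}, for all $n\geq0$,
\[V(l,t^k,t^kr)\ V(lt^k,t,t^kr)^n\ V(lt^k,t^k,r)\subseteq V(l,t^k,r).\]
So $t^k$ obeys $(\X^d)^\circ$, and therefore obeys the larger family $\X^\bullet$.

Let $G$ be a subgroup of $\sS$ with identity $\E$. By Lemma~\ref{lem:kernel}, some idempotent $e$ obeys every family in $K_\bH(G)$, including $\E$. The set $Z=V(le,e,er)$ belongs to all these families, and~\eqref{eq:V} gives
\[ZZ\subseteq Z,\qquad V(l,e,er)\,Z\,V(le,e,r)\subseteq V(l,e,r).\]
So $e$ obeys $G^\natural$.

Thus every $\X\in\Sat_\bH(\varphi)$ is obeyed by some $s$. Since the labelling satisfies $R$, we have $V(1,s,1)\subseteq F$, and hence $F\in\X$.
\end{proof}

\section{Construction of the labelling}\label{sec:labelling}

In this section $A$ is any non-empty finite alphabet, and each $a\in A$ is assigned a family $\X_a$. A \emph{selection} for a word $a_1\cdots a_n$ is a sequence $X_1,\dots,X_n$ with $X_i\in\X_{a_i}$. Its \emph{product} is $X_1\cdots X_n$. Given a homomorphism $\alpha$ on $A^*$, a rule that assigns selections to some words is \emph{$\alpha$-local} if $X_i$ depends only on $\alpha(a_1\cdots a_{i-1})$, $a_i$ and $\alpha(a_{i+1}\cdots a_n)$.

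\begin{definition}
Let $\sS$ be a subsemigroup of $\sU(S)$. A homomorphism $\alpha\colon A^*\to N$ is \emph{adequate} for $\sS$ if each $s\in\alpha(A^+)$ has a family $\Y_s\in\sS$ with the following property. For every $Y\in\Y_s$, some $\alpha$-local rule assigns to each non-empty word in $\alpha^{-1}(s)$ a selection whose product is contained in $Y$.
\end{definition}

Replacing $N$ by $N^I$ preserves adequacy, so we may always assume that only the empty word is mapped to the identity.

\begin{proposition}\label{prop:adequate}
If $\sS$ is saturated and contains every $\X_a$, then there is a homomorphism from $A^*$ to a monoid in $\bHbar$ that is adequate for $\sS$.
\end{proposition}

We first treat two special cases, one for each operation in Definition~\ref{def:sat}.

\subsection*{One letter}
\begin{lemma}\label{lem:one-letter}
Proposition~\ref{prop:adequate} holds if $A=\{a\}$.
\end{lemma}
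\begin{proof}
Write $\X=\X_a$, and take $d\in\Pi$ with $\X^\bullet=(\X^d)^\circ$. Let $0\leq j<d$ and $Y\in\X^\bullet\X^j$, where the factor $\X^0$ is omitted. Unfolding the definitions gives sequences $\bar U$, $\bar X$, $\bar V$ of members of $\X$, of lengths
\[|\bar U|\equiv0\pmod d,\qquad|\bar X|=d,\qquad|\bar V|\equiv j\pmod d,\]
such that the product of $\bar U\bar X^n\bar V$ is contained in $Y$ for all $n\geq0$. Fix such sequences for each of the finitely many pairs $(j,Y)$, and choose $\theta$ larger than all the numbers $|\bar U|+|\bar V|$.

Let $\alpha$ be the map onto the monoid $\langle a\mid a^\theta=a^{\theta+d}\rangle$, which lies in $\bHbar$. For $s=\alpha(a^m)$ with $1\leq m<\theta$, put $\Y_s=\X^m$. Here $\alpha$ determines the word and each position in it, so every selection is $\alpha$-local. For $m\geq\theta$ with $m\equiv j\pmod d$, put $\Y_s=\X^\bullet\X^j$. Given $Y\in\Y_s$, assign to $a^m$ the selection $\bar U\bar X^n\bar V$ of length $m$. The set at a position is determined by the length of the prefix if this is less than $|\bar U|$, by the length of the suffix if this is less than $|\bar V|$, and otherwise by the length of the prefix modulo $d$. So the rule is $\alpha$-local.
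\end{proof}

\subsection*{Letters in a group}
\begin{lemma}\label{lem:group}
Proposition~\ref{prop:adequate} holds if all the $\X_a$ lie in one subgroup $G$ of $\sS$.
\end{lemma}
\begin{proof}
Put $K=K_\bH(G)$, and let $\E$ be the identity of $G$. Let $\alpha\colon A^*\to(G/K)^I$ send $a$ to the coset of $\X_a$. Choose a representative $t_h\in G$ of each coset $h$, representing $K$ by $\E$, and put $\Y_s=G^\natural t_s\in\sS$.

Let $Y\in\Y_s$. Then $Y\supseteq EZE'$, where $E\in\E$, $E'\in t_s$, $ZZ\subseteq Z$, and $Z$ belongs to every family in $K$. In particular $Z\in\E=t_ht_h^{-1}$, so for each coset $h$ we can choose $W_h\in t_h$ and $W'_h\in t_h^{-1}$ with $W_hW'_h\subseteq Z$.

Let $\alpha(a_1\cdots a_n)=s$. Let $h_i$ be the coset of $\X_{a_1}\cdots\X_{a_i}$, with $h_0=K$. Define $X_i=L_iZR_i$, where
\[L_1=E,\qquad L_i=W'_{h_{i-1}}\ \ (i>1),\qquad R_i=W_{h_i}\ \ (i<n),\qquad R_n=E'.\]
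This rule is $\alpha$-local. The family $k_i=t_{h_{i-1}}\X_{a_i}t_{h_i}^{-1}$ lies in $K$, so it contains $Z$. Hence
\[X_i\in t_{h_{i-1}}^{-1}k_i\,t_{h_i}=\X_{a_i}.\]
Since $R_iL_{i+1}\subseteq Z$ and $ZZ\subseteq Z$, the product $X_1\cdots X_n$ is contained in $EZE'\subseteq Y$.
\end{proof}

\subsection*{The inductive step}
\begin{proof}[Proof of Proposition~\ref{prop:adequate}]
We use induction on $|\sS|$ and, for fixed $|\sS|$, on $|A|$. By Lemma~\ref{lem:one-letter} we may assume that $|A|\geq2$.

Suppose that $\X_a\sS=\sS=\sS\X_a$ for every $a$. Then $\X_a^\omega$ is an identity of $\sS$, all the $\X_a$ lie in the group of units, and Lemma~\ref{lem:group} applies. By left-right symmetry, we may therefore assume that $\sS'=\X_c\sS$ is a proper subset of $\sS$ for some $c\in A$. Put $A'=A\setminus\{c\}$.

The right ideals $\sS'$ and $\{\X_c\}\cup\sS'$ are saturated by Lemma~\ref{lem:ops}(3). By Lemma~\ref{lem:one-letter} and the induction hypothesis, there are homomorphisms into monoids of $\bHbar$, each mapping only the empty word to the identity, as follows:
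\begin{itemize}
\item $\alpha_1\colon c^*\to N_1$, adequate for $\{\X_c\}\cup\sS'$;
\item $\alpha_2\colon(A')^*\to N_2$, adequate for $\sS$;
\item $\alpha_3\colon\Theta^*\to N_3$, adequate for $\sS'$, where $\Theta$ has one letter for each family in $\sS'$, and that letter is assigned that family.
\end{itemize}

\emph{Pieces.} Let $\beta\colon A^*\to N_1\times N_2$ apply $\alpha_1$ to the subword of $c$'s and $\alpha_2$ to the subword of the remaining letters. A \emph{piece} is a non-empty word $z=c^mu$ with $u\in(A')^*$. Put $\Y(z)=\Y_{\alpha_1(c^m)}\Y_{\alpha_2(u)}\in\sS$, omitting the factor of an empty part. This family depends only on $\beta(z)$. Given $Z\in\Y(z)$, choose members of the factors whose product lies in $Z$, and apply the rules for $\alpha_1$ and $\alpha_2$. We obtain a $\beta$-local rule that gives every piece with the same $\beta$-value as $z$ a selection with product in $Z$. Fix one such rule for each pair $(\beta(z),Z)$. If both parts of $z$ are non-empty, then $\Y(z)\in\sS'$, and we write $[z]$ for the corresponding letter of $\Theta$.

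\emph{The homomorphism.} Cut a word $w\in A^+$ wherever a letter of $A'$ is followed by $c$. This gives a factorization $w=z_0z_1\cdots z_k$ into pieces, in which the \emph{inner} pieces $z_1,\dots,z_{k-1}$ have both parts non-empty. Define $\alpha(w)=\beta(w)$ if $k=0$, and
\[\alpha(w)=\big(\beta(z_0),\ \alpha_3([z_1]\cdots[z_{k-1}]),\ \beta(z_k)\big)\]
if $k\geq1$. Give the empty word a value of its own. The $\beta$-value of a piece tells whether it begins with $c$ and whether it ends in $A'$. So $\alpha(w)$ and $\alpha(w')$ determine whether $ww'$ is cut at the junction, and then they determine $\alpha(ww')$. Thus $\alpha$ is a homomorphism onto a finite monoid $N$.

We check that $N\in\bHbar$. The triples form an ideal of $N$, and a non-trivial subgroup outside this ideal embeds in $N_1\times N_2$. In a subgroup inside the ideal, all elements have the same first coordinate $l$ and the same last coordinate $r$, since these are preserved by right and left multiplication respectively. The product there is
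\[(l,m,r)(l,m',r)=(l,mpm',r)\]
for a fixed $p\in N_3$. Hence $(l,m,r)\mapsto mp$ is a semigroup homomorphism into $N_3$. It is injective, because $m=mpm_0$ where $(l,m_0,r)$ is the identity of the subgroup. In both cases the subgroup lies in $\bH$.

\emph{Adequacy.} Let $s=\alpha(w)$. If $k=0$, put $\Y_s=\Y(z_0)$ and use the rules for pieces. Otherwise let $m$ be the middle coordinate of $s$, and put
\[\Y_s=\Y(z_0)\,\Y_m\,\Y(z_k),\]
where $\Y_m$ is given by the adequacy of $\alpha_3$ and is omitted if $m=1$. Given $Y\in\Y_s$, choose members $Y_0,Y_1,Y_2$ of the three factors with $Y_0Y_1Y_2\subseteq Y$. For any word in $\alpha^{-1}(s)$, assign $Y_0$ to its first piece and $Y_2$ to its last piece. Use the $\alpha_3$-local rule for $Y_1$ to assign to the inner pieces sets $Z_i\in\Y(z_i)$ whose product lies in $Y_1$. Then, inside each piece, use the fixed $\beta$-local rule for the set assigned to it. The product of the resulting selection is contained in $Y$.

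It remains to see that this rule is $\alpha$-local. The letter at a position and the $\alpha$-values of the prefix and suffix determine the following data:
\begin{itemize}
\item whether the piece containing the position is first, inner or last;
\item the $\beta$-values of the parts of this piece to the left and to the right of the position;
\item the $\alpha_3$-values of the sequences of inner pieces before and after this piece.
\end{itemize}
These data determine the set assigned to the piece, and then the set assigned to the position.
\end{proof}

\section{Proof of the decidability theorem}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
One direction is Proposition~\ref{prop:necessary}. For the other, suppose that $F$ belongs to every family in $\Sat_\bH(\varphi)$. By Proposition~\ref{prop:adequate}, there is $\alpha\colon A^*\to N$, with $N\in\bHbar$, that is adequate for $\Sat_\bH(\varphi)$. For each $s\in\alpha(A^+)$ we have $F\in\Y_s$; fix an $\alpha$-local rule for $F$. The data $(l,a,r)$ at a position determine the value $s=l\alpha(a)r$ of the whole word, and hence the set $X\in\X_a$ that the rule for $s$ assigns to the position. Let $o(l,a,r)$ be a letter $b$ with $\varphi(a,b)\in X$. The resulting $\bHbar$-labelling $f$ has $\varphi(w,f(w))\in F$ for all $w\in A^+$.
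\end{proof}

\begin{proof}[Proof of Theorem~B]
Fix $\bH$ with decidable membership. By Theorem~\ref{thm:unif}, it suffices to compute the two operations of Definition~\ref{def:sat}. The families $G^\natural$ and $\X^\circ$ are computable, since $\bH$-kernels are computable and only finitely many powers of families and of sets occur. It remains to find $d\in\Pi$ with $\X^\bullet=(\X^d)^\circ$.

If $\Pi$ is finite, then its largest element works by Lemma~\ref{lem:ops}(2). This number depends only on $\bH$ and is built into the algorithm. Suppose that $\Pi$ is infinite. Let $\X$ have index $i$ and period $p$ in $\sU(S)$, and let $p'$ be the largest divisor of $p$ in $\Pi$. Search for a multiple $d\in\Pi$ of $p'$ with $d\geq i$; one exists because $\Pi$ is infinite and closed under least common multiples. Let $d'\in\Pi$, and put $d''=\mathrm{lcm}(d,d')\in\Pi$. Then $\gcd(d'',p)=p'=\gcd(d,p)$, so $\X^d$ and $\X^{d''}$ generate the same cyclic group. In particular $\X^d$ is a power of $\X^{d''}$, and Lemma~\ref{lem:ops}(2) gives
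\[(\X^{d'})^\circ\subseteq(\X^{d''})^\circ\subseteq(\X^d)^\circ.\]
Hence $\X^\bullet=(\X^d)^\circ$.

Conversely, let $G$ be a finite group. Take $A=B=G$, and specify that the last output letter be the product of the input letters. If $G\in\bH$, then a labelling over $G$ satisfies this specification. If a labelling over $N\in\bHbar$ satisfies it, then the product of any $w\in G^*$ equals $o(\alpha(w),1_G,1)$. So $G$ divides $N$, and $G\in\bH$. Thus an algorithm for uniformization decides membership in $\bH$.
\end{proof}

\end{document}
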